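\documentclass[11pt,a4paper]{article}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks[3]

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

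\begin{document}

\title{\bf On the necessity of the monotonicity condition in transmission problems with Lipschitz interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the pairs of homogeneous materials for which the transmission problem has Sobolev regularity up to order $\frac32$ across every Lipschitz interface. For definite symmetric matrices $h_\pm$, the operator $-\nabla\cdot h\nabla$ is self-adjoint on piecewise $H^{\frac32}$ functions for all interfaces if and only if $h_+$ and $h_-$ have the same sign and $h_+-h_-$ is semidefinite. For isotropic elasticity, $H^s$-regularity holds for all $s<\frac32$ and all interfaces if and only if the bulk and shear moduli are ordered in the same way. Thus a monotonicity condition of the type used by Escauriaza and Seo is necessary, in every dimension and for arbitrarily small contrast. For positive coefficients violating it we construct an interface for which the deficiency indices are infinite already for some $s<\frac32$. An explicit planar example shows that no exponent $s>1$ works for all pairs of materials.
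\end{abstract}

\section{Introduction}

Consider a bounded Lipschitz domain $\Omega\subset\RR^n$, $n\ge2$, containing the closure of a Lipschitz domain $\Omega_-$ with connected boundary, and put
\[
\Sigma:=\partial\Omega_-,\qquad \Omega_+:=\Omega\setminus\overline{\Omega_-}.
\]
The two parts are filled with homogeneous materials, so that the coefficient $h$ takes a constant value $h_\pm$ in $\Omega_\pm$. We study the expression $-\dv(h\,e(u))$ in two settings.
\begin{itemize}
\item[(C)] \emph{Conductivity.} Here $u$ is scalar, $e(u):=\nabla u$ takes values in $\cE:=\RR^n$, and $h_\pm$ are real symmetric matrices, each positive or negative definite.
\item[(E)] \emph{Elasticity.} Here $u$ has $n$ components, $e(u):=\frac12(\nabla u+\nabla u^T)$ takes values in the space $\cE$ of symmetric $n\times n$ matrices, and
\[
h_\pm E=\kappa_\pm(\tr E)I+2\mu_\pm\big(E-\tfrac1n(\tr E)I\big)
\]
with bulk moduli $\kappa_\pm>0$ and shear moduli $\mu_\pm>0$.
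\end{itemize}
For $s\in[1,\frac32]$ let $A_{(s)}$ be the symmetric operator in complex $L^2(\Omega)$ given by
\begin{gather*}
A_{(s)}u=-\dv\big(h\,e(u)\big),\\
\dom A_{(s)}=\big\{u\in H^1_0(\Omega):\ \dv(h\,e(u))\in L^2(\Omega),\ u_\pm:=u|_{\Omega_\pm}\in H^s(\Omega_\pm)\big\}.
\end{gather*}
The transmission conditions on $\Sigma$ are contained in this definition. If $h_\pm>0$, then $A_{(1)}$ is self-adjoint, and $A_{(s)}$ is self-adjoint exactly when all weak solutions with $L^2$ data are piecewise $H^s$.

Benhellal and Pankrashkin \cite{BP} studied which regularity gives a self-adjoint operator in the isotropic case $h_+=I$, $h_-=\mu I$ of (C), by a reduction to the Neumann-Poincar\'e operator. They proved that for $\mu>0$ the operator $A_{(\frac32)}$ is self-adjoint for every Lipschitz $\Sigma$. For $\mu<0$ the answer depends on $\Sigma$ already for polygons \cite{BDR}. Our aim is to find all pairs $h_\pm$ for which the geometry of $\Sigma$ plays no role.

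The regularity question is an old one. Escauriaza, Fabes and Verchota \cite{EFV} showed for positive isotropic conductivities that the nontangential maximal function of $\nabla u$ lies in $L^2(\Sigma)$. In 1993 Escauriaza and Seo \cite{ES} extended this to anisotropic equations and to elasticity under a \emph{monotonicity condition}, which orders the coefficients of the two materials. The condition gives a sign to a boundary term in the Rellich identity, and it has become a standing assumption in the layer potential treatment of Lipschitz inclusions, see \cite{AK}. The difference quotient method of Savar\'e \cite{Sav} and Knees \cite{Kn} needs an ordering as well. Without one, Elschner, Rehberg and Schmidt \cite{ERS} showed by an example that the $W^{1,p}$ theory for $C^1$ interfaces does not extend to corners. Strong singularities are also known at points where several subdomains meet, see \cite{Pet}. We know of no earlier result deciding whether the ordering is needed for $H^{\frac32}$-regularity when two materials are separated by a single Lipschitz interface.

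We show that it is needed for every pair of materials (Theorem \ref{thmneg}):
\[
\parbox{115mm}{Let $h_\pm>0$, in setting (C) or (E), and let $h_+-h_-$ be indefinite. Then there are a Lipschitz interface $\Sigma$ and $s_0<\frac32$ such that $A_{(s)}$ has infinite deficiency indices for all $s\in[s_0,\frac32]$.}
\]
This applies, for instance, to $h_+=I$ and $h_-=\mathrm{diag}(1+t,1-t)$ with arbitrarily small $t>0$. The nontangential estimate of \cite{ES} fails for the same interface. Together with the complementary results of Section \ref{sec4} we obtain the following picture:
\begin{itemize}
\item In (C), the operator $A_{(\frac32)}$ is self-adjoint for every $\Sigma$ if and only if $h_\pm$ have the same sign and $h_+-h_-$ is semidefinite (Corollary \ref{cor}).
\item In (E), the operator $A_{(s)}$ is self-adjoint for every $\Sigma$ and every $s<\frac32$ if and only if $(\kappa_+-\kappa_-)(\mu_+-\mu_-)\ge0$ (Corollary \ref{cor}).
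\item In (C) with $n=2$ there is one explicit curve $\Sigma$ such that for each $s>1$ the operator $A_{(s)}$ is not essentially self-adjoint for suitable $h_\pm>0$ (Theorem \ref{thmzig}).
\end{itemize}

The counterexamples come from the Rellich identity itself. It says that the integral of a certain quadratic expression $f$ in $e(u)$, known in mechanics as the Eshelby force on the interface, does not change when a plane is deformed into a graph. If $f$ changes sign on the graph, then the integral of $|f|$ must increase. We show that for indefinite $h_+-h_-$ a change of sign can be produced from every relevant incident field, and that the gain can be moved to horizontal pieces of the graph. The deformation can then be repeated on these pieces without increasing the Lipschitz constant, which gives exponential growth.

Repeated insertion of a profile into its own flat pieces, with the growth measured by a quadratic form, was used by Colbrook and Sadeghi \cite{CS} to disprove Kenig's spectral radius conjecture. Their result corresponds to isotropic media with certain non-real $\mu$, and their growth inequality is verified by computer for specific profiles. Our growth mechanism is different and uses no computation. Section \ref{sec2} collects the tools, Section \ref{sec3} contains the construction, and Section \ref{sec4} gives the results on self-adjointness.

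\section{Rellich identity and periodic problems for Lipschitz graphs}\label{sec2}

In Sections \ref{sec2} and \ref{sec3} we assume $h_\pm>0$, all functions are real, and (C) and (E) are treated together. Korn's inequalities are used without mention. We write $d:=n-1$, $x=(x',x_n)$ and
\[
D:=h_--h_+,\qquad V:=(\ker D)^\perp\subset\cE .
\]
For a function $\varphi$ of $x'$, the coefficient $h_\varphi$ equals $h_+$ above the graph of $\varphi$ and $h_-$ below it. A \emph{solution} for a coefficient $h$ is an $H^1_{\mathrm{loc}}$ function with $\dv(h\,e(u))=0$.

Near a smooth piece of the interface, solutions are smooth up to the interface from each side, with estimates depending only on finitely many derivatives of the interface, see \cite[Chapter 4]{Mc} and \cite{LN}. If the interface in a ball $B_r$ is flat or empty, then
\begin{equation}\label{flat}
\sup_{B_{r/2}}\big(|e(u)|^2+r^2|\nabla e(u)|^2\big)\le Cr^{-n}\int_{B_r}|e(u)|^2,
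\end{equation}
with derivatives taken in each material separately. The same holds with $\nabla u$ in place of $e(u)$.

Let $a\odot\xi$ denote $a\xi$ in (C) and the symmetrized tensor product in (E), and let $\cE_\xi\subset\cE$ be the space of all $a\odot\xi$ with a given $\xi\ne0$. Define a symmetric operator $\Gamma(\xi)$ on $\cE$ by
\[
\Gamma(\xi)P\in\cE_\xi,\qquad h_+\Gamma(\xi)P-P\perp\cE_\xi .
\]
It is smooth, even and homogeneous of degree zero in $\xi$. Put $\cI:=\{0\}$ in (C) and $\cI:=\RR I$ in (E).

\begin{lemma}\label{lemalg}
\begin{itemize}
\item[(a)] The operator $G_\xi:=D(1+\Gamma(\xi)D)^{-1}$ is well defined and symmetric, and it has the same kernel and signature as $D$.
\item[(b)] If $P,Q\in\cE\setminus\{0\}$ are not both in $\cI$, then $\xi\mapsto Q\cdot\Gamma(\xi)P$ is not constant.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $t\in[0,1]$ and $E=-t\Gamma(\xi)DE$, then $E\in\cE_\xi$ and $(h_++tD)E\cdot E=0$, so $E=0$. Hence $D(1+t\Gamma D)^{-1}=(1+tD\Gamma)^{-1}D$ is a continuous family of symmetric operators with kernel $\ker D$.

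(b) In (C) the function equals $(P\cdot\xi)(Q\cdot\xi)/(h_+\xi\cdot\xi)$, which vanishes somewhere but not everywhere. In (E), with $\lambda_+:=\kappa_+-2\mu_+/n$,
\[
\mu_+|\xi|^4\,Q\cdot\Gamma(\xi)P=|\xi|^2P\xi\cdot Q\xi-c\,(P\xi\cdot\xi)(Q\xi\cdot\xi),\quad c=\frac{\lambda_++\mu_+}{\lambda_++2\mu_+}\in(0,1).
\]
If the function is constant, then the irreducible real polynomial $|\xi|^2$ divides $P\xi\cdot\xi$ or $Q\xi\cdot\xi$. Say $Q=qI$. The right-hand side is then $(1-c)q|\xi|^2P\xi\cdot\xi$, so $P\in\cI$ too.
\end{proof}

At a smooth point of the interface, with unit normal $\nu$ pointing into the material $h_+$, let $E_\pm$ be the one-sided values of $e(u)$. The transmission conditions give $E_+-E_-\in\cE_\nu$ and $h_+E_+-h_-E_-\perp\cE_\nu$, that is, $E_+=(1+\Gamma(\nu)D)E_-$. We define the \emph{force}
\[
f:=DE_+\cdot E_-=G_\nu E_+\cdot E_+,
\]
and on a graph we regard it as a function of $x'$. On horizontal pieces $f=F(E_+)$, where $F(v):=G_{e_n}v\cdot v$. For a $C^1$ vector field $X$ with compact support put
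\[
\cT(u;X):=\int\Big(h\,e(u)\cdot e(u)\,\dv X-2\,h\,e(u)\cdot\sum_k\partial_ku\odot\nabla X_k\Big)\dd x .
\]

\begin{lemma}[{\bf Rellich identity}]\label{lemrel}
There is a continuous $\eta:\RR^d\to(0,\infty)$ with the following property. Let $\varphi$ be Lipschitz on an open set $U\subset\RR^d$, and let $u$ be a solution for $h_\varphi$ in $U\times\RR$. Assume that either $\varphi$ is smooth, or near each point $\varphi$ is piecewise affine with finitely many pieces and $|\nabla\varphi-p|\le\eta(p)$ for some $p$. Then $f\in L^1_{\mathrm{loc}}(U)$ and
\begin{equation}\label{rel}
\cT(u;X)=\int_U f\,X(x',\varphi(x'))\cdot(-\nabla\varphi,1)\dd x',\qquad X\in C^1_c(U\times\RR).
\end{equation}
\end{lemma}

\begin{proof}
In each material the integrand of $\cT$ is a divergence. If the interface is smooth on $\supp X$, write $\nabla u_--\nabla u_+=a\otimes\nu$ on it. Then $E_--E_+=a\odot\nu$, and the divergence theorem gives the integral over the interface of $X\cdot\nu$ times
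\[
h_-E_-\cdot E_--h_+E_+\cdot E_+-(h_+E_++h_-E_-)\cdot(E_--E_+)=f .
\]

In the piecewise affine case we must exclude a contribution of the edges. Straighten the graph by $x\mapsto(x',x_n-\varphi(x'))$. The new coefficients differ by $O(\eta(p))$ from those obtained for a plane of slope $p$. Compare $u$ in a ball $B_R$ with the solution for the latter coefficients having the same boundary values. The energy estimate and \eqref{flat} give
\[
\int_{B_r}|\nabla u|^2\le C\big((r/R)^n+\eta(p)^2\big)\int_{B_R}|\nabla u|^2,\qquad r<R,
\]
with $C$ locally bounded in $p$. For small $\eta(p)$, iteration gives $\int_{B_r}|\nabla u|^2=O(r^{n-1/2})$, locally uniformly in the centre. By \eqref{flat}, $|f|$ is locally at most a constant times the distance to the edges raised to the power $-\frac12$. Hence $f\in L^1_{\mathrm{loc}}$. Now multiply $X$ by a cutoff which vanishes near the edges and equals one at distance $r$ from them. The edges are covered by $O(r^{2-n})$ balls of radius $r$, so the derivative of the cutoff contributes $O(r^{-1}r^{2-n}r^{n-1/2})=O(r^{1/2})$ to $\cT$. Let $r\to0$.
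\end{proof}

For $v\in\cE$ let $\ell_v$ be the solution for $h_0$ (that is, for $\varphi=0$) which is linear in both half-spaces and has gradient $v$ in the upper one. If $v\in\ker D$, then $\ell_v$ is linear and is a solution for every interface.

Let $Z:=\TT^d\times\RR$ with $\TT=\RR/\ZZ$. Let $h$ be any bounded, symmetric, uniformly positive coefficient on $Z$ which equals $h_0$ for large $|x_n|$. By the Lax-Milgram theorem there is a solution $u=\ell_v+w$ for $h$ with $\nabla w\in L^2(Z)$, unique up to a constant. It satisfies
\begin{equation}\label{weak}
\int_Z\big(h\,e(u)-h_0e(\ell_v)\big)\cdot e(\psi)=0\quad\text{whenever }\nabla\psi\in L^2(Z).
\end{equation}
A Fourier expansion in $x'$ shows that $\nabla w$ decays exponentially as $|x_n|\to\infty$. For $h=h_\varphi$ we denote the solution and its force by $u_{\varphi,v}$ and $f_{\varphi,v}$. They are respectively linear and quadratic in $v$.

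Define the energy $\cW(h):=\int_Z(h-h_0)e(\ell_v)\cdot e(u)$. If $u'=\ell_v+w'$ corresponds to a second coefficient $h'$, then testing the two equations \eqref{weak} with $w$ and $w'$ gives
\begin{gather}
\|\nabla(u'-u)\|_{L^2(Z)}\le C\|(h'-h)e(u)\|_{L^2(Z)},\label{stab}\\
\cW(h')-\cW(h)=\int_Z(h'-h)e(u)\cdot e(u').\label{endiff}
\end{gather}

\begin{lemma}\label{lemcons}
For $\varphi,\psi\in C^\infty(\TT^d)$ one has
\[
\int_{\TT^d}f_{\varphi,v}=F(v),\qquad \frac{\mathrm d}{\mathrm dt}\cW(h_{\varphi+t\psi})\Big|_{t=0}=\int_{\TT^d}f_{\varphi,v}\,\psi .
\]
\end{lemma}

\begin{proof}
Apply \eqref{rel} to $u_{\varphi,v}$ and to $\ell_v$ with $X=\chi(x_n)e_n$, where $\chi=1$ on $[-R,R]$ and $|\chi'|\le1$. The difference of the two left-hand sides tends to zero as $R\to\infty$, which gives the first formula. For the second, use \eqref{endiff}. Between the two graphs, one of the factors $e(u)$, $e(u')$ tends uniformly to $E_+$ and the other to $E_-$ as $t\to0$. This follows from \eqref{stab} and the uniform one-sided $C^2$ bounds.
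\end{proof}

\section{Transmission problem for unordered materials}\label{sec3}

Throughout this section $D$ is indefinite. By Lemma \ref{lemcons} we have $\int|f_{\varphi,v}|\ge|F(v)|$ for all smooth $\varphi$. The first task is to make this inequality strict.

\begin{prop}\label{propsign}
If $Dv\ne0$, then there is $\varphi\in C^\infty(\TT^d)$ with $\int_{\TT^d}|f_{\varphi,v}|>|F(v)|$.
\end{prop}

\begin{proof}
Suppose not, and choose $\sigma\in\{\pm1\}$ with $\sigma F(v)\ge0$. By Lemma \ref{lemcons}, $\sigma f_{\varphi,v}\ge0$ for all smooth $\varphi$, and therefore
\begin{equation}\label{mono}
\sigma\cW(h_\varphi)\le\sigma\cW(h_{\varphi'})\quad\text{for smooth }\varphi\le\varphi'.
\end{equation}
Let $\cC\subset\cE$ be the closure of the set of all values $e(u_{\varphi,v})(x)$ with $\varphi$ smooth and $x_n>\varphi(x')$. It contains $v$. Put $G:=G_{e_1}$.

\emph{Step 1: $\cC\ne\cE$.} A \emph{column} over a smooth graph $\varphi$ is a set $T=\{x'\in U,\ \varphi(x')<x_n<b\}$, where $U$ is an open cube and $b>\sup_U\varphi$. For $\theta\in(0,1)$ let
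\[
\varphi_k:=\varphi+(b-\varphi)\chi_k,
\]
where $\chi_k\in C_c^\infty(U,[0,1])$ differs from the indicator of $\{x'\in U:kx_1\in(0,\theta)+\ZZ\}$ on a set whose measure tends to zero. We use the lamination theorem of homogenization theory \cite[Chapters 1 and 2]{All}. It states that $e(u_{\varphi_k,v})$ and $h_{\varphi_k}e(u_{\varphi_k,v})$ converge weakly in $L^2_{\mathrm{loc}}$ to the corresponding fields for the coefficient $h_T$ which equals $h_\varphi$ outside $T$ and equals
\[
h^\theta:=h_++\theta D\big(1+(1-\theta)\Gamma(e_1)D\big)^{-1}=h_++\theta G+O(\theta^2)
\]
in $T$. In particular $\cW(h_{\varphi_k})\to\cW(h_T)$. By interior regularity, the solution $u_T$ for $h_T$ satisfies
\begin{equation}\label{inC}
e(u_T)(x)\in\cC\quad\text{if }x_n>\varphi(x')\text{ and }x\notin\overline T.
\end{equation}
For two columns $T\subset T'$ with the same base we can use the same $\chi_k$, so \eqref{mono} gives $\sigma\cW(h_T)\le\sigma\cW(h_{T'})$. Apply \eqref{endiff}, divide by $\theta$ and let $\theta\to0$. This yields $\sigma\int_{T'\setminus T}Ge(u_{\varphi,v})\cdot e(u_{\varphi,v})\ge0$. Shrinking $T'\setminus T$ to a point, we find $\sigma GE\cdot E\ge0$ for all $E\in\cC$. As $G$ is indefinite by Lemma \ref{lemalg}, $\cC\neq\cE$.

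\emph{Step 2: directions tangent to $\cC$.} Let $\boldsymbol\Gamma$ be the Fourier multiplier with symbol $\Gamma$. It is a constant plus a singular integral, whose kernel $K$ is smooth, even, homogeneous of degree $-n$ and has mean zero on spheres. Let $S=U\times(-\infty,b)$, where $b\in\RR$ and $U\subset\RR^d$ is a cube with $0\notin\overline U$. Put $K_S:=\int_SK$. We claim that for small $\theta$
\begin{equation}\label{tang}
\dist(E-\theta K_SGE,\cC)\le C_S\,\theta^2|E|,\qquad E\in\cC .
\end{equation}

It suffices to consider $E=e(u)(x_0)$, where $u=u_{\varphi,v}$ and $x_0$ lies above the graph. Take $x_0$ as the origin. For small $r$, the part of $rS$ above the graph is a column $T$. Put $z:=u_T-u$ and $a:=(h^\theta-h_+)1_T$. We keep $\theta$ fixed and let $r\to0$. By \eqref{stab}, $\|\nabla z\|_{L^2}=O(r^{d/2})$. Fix a small ball about $0$ above the graph, normalize $z$ to have mean zero there, and take a smooth cutoff $\zeta$ supported in this ball and equal to one near $0$. Then $Y:=e(\zeta z)$ satisfies, in $\RR^n$,
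\[
\dv\big(h_+Y+aY+\zeta a\,e(u)\big)=\dv R_1+R_2,
\]
where $R_1,R_2$ are supported in $\supp\nabla\zeta$ and have $L^2$ norms $O(r^{d/2})$. Hence
\begin{equation}\label{LS}
Y=-\boldsymbol\Gamma\big(\zeta a\,e(u)\big)-\boldsymbol\Gamma(aY)+R,
\end{equation}
where $R$ is the sum of $\boldsymbol\Gamma R_1$ and the convolution of $R_2$ with a kernel of degree $1-n$.

Put $\|g\|_*^2:=\int|g|^2|x|^{-3/2}\dd x$ and $\beta:=\frac n2-\frac34$. As $\supp\nabla\zeta$ stays away from $0$, both $\|R\|_*$ and $|R(0)|$ are $O(r^{d/2})=o(r^\beta)$. The operator $\boldsymbol\Gamma$ is bounded for $\|\cdot\|_*$ because $\frac32<n$, see \cite{St}. Since $\int_S|x|^{-3/2}<\infty$, scaling and dominated convergence give
\[
\|\zeta a\,e(u)\|_*\le r^\beta\big(C_S\theta|E|+o(1)\big).
\]
The norm $\|Y\|_*$ is finite, as $Y$ is smooth near $0$. For small $\theta$ we can therefore absorb the term $\boldsymbol\Gamma(aY)$ in \eqref{LS}, and we get a bound of the same form for $\|Y\|_*$. Now evaluate \eqref{LS} at $0$. The first term tends to $-K_S(h^\theta-h_+)E$. The second is at most
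\[
C\theta\|Y\|_*\Big(\int_{rS}|x|^{-2n+3/2}\Big)^{1/2}=C_S\theta\|Y\|_*r^{-\beta}\le C_S\theta^2|E|+o(1).
\]
Since $E+Y(0)\in\cC$ by \eqref{inC}, this proves \eqref{tang}.

\emph{Step 3: there are enough such directions.} Let $P,Q$ be as in Lemma \ref{lemalg}(b), so that $k:=Q\cdot KP\not\equiv0$. We claim that $\int_Sk<0$ for some $S$. Otherwise
\[
g(y):=\int_{-\infty}^{y_n}k(y',t)\dd t\ge0\quad\text{whenever }y'\ne0 .
\]
As $k$ is even, $g(y)+g(-y)=\int_\RR k(y',t)\dd t=:g_\infty(y')$. The integral of $g_\infty$ over $\{|y'|=1\}$ is the flux of the divergence-free field $k(y)y$ through the unit cylinder. This equals its flux through the unit sphere, which is zero. Being non-negative and homogeneous, $g_\infty$ vanishes. Then $g=0$ and $k=0$, a contradiction.

Combining this with \eqref{tang} we obtain the following. If $E\in\cC$, and $GE$, $Q$ are non-zero and not both in $\cI$, then $\cC$ contains points
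\begin{equation}\label{move}
E+\theta E'+O(\theta^2),\quad\theta\to0^+,\quad\text{with }Q\cdot E'>0 .
\end{equation}

\emph{Step 4: conclusion.} The subspace $\cY:=\{E:GE\in\cI\}$ has codimension at least two. Indeed, in (C) it is the kernel of the indefinite matrix $D$. In (E) an indefinite $D$ is invertible, so $\cY$ is a line, while $\dim\cE\ge3$. Thus $\cE\setminus\cY$ is connected and dense.

Suppose that $\cC\not\subset\cY$. By Step 1, $\cC$ has a boundary point outside $\cY$. Take $E_*\notin\cC$ so close to it that a nearest point $E\in\cC$ to $E_*$ is outside $\cY$. Then \eqref{move} with $Q=E_*-E$ gives points of $\cC$ still closer to $E_*$, which is impossible. Hence $\cC\subset\cY$. But $Gv\ne0$, and \eqref{move} with $E=v$ and $Q\in\cY^\perp\setminus\cI$ gives points of $\cC$ outside $\cY$. This contradiction ends the proof.
\end{proof}

Next we move the gain to horizontal pieces of the graph.

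\begin{prop}\label{propcell}
There are $c>0$, Lipschitz functions $\varphi^1,\dots,\varphi^N$ on $\TT^d$, and finite unions $M^1,\dots,M^N$ of closed dyadic cubes, such that $\varphi^i$ is locally constant near $M^i$ and
\[
\frac1N\sum_{i=1}^N\int_{M^i}|f_{\varphi^i,v}|\ge|F(v)|+c|v|^2\quad\text{for all }v\in V .
\]
\end{prop}

\begin{proof}
We regard $f_\varphi=(f_{\varphi,v})_v$ as a function with values in the quadratic forms on $\cE$. On integrable functions $q$ of this kind we use the weak norm
\[
\sup\Big\{\Big|\int_{\TT^d}\psi\,q_v\Big|:\ |v|\le1,\ \|\psi\|_{C^1}\le1\Big\}.
\]
If $\varphi_k\to\varphi$ uniformly, then \eqref{stab} shows that
\begin{equation}\label{Tconv}
\cT(u_{\varphi_k,v};X)\to\cT(u_{\varphi,v};X),
\end{equation}
uniformly for $|v|\le1$ and for $X$ bounded in $C^1$ with support in a fixed compact set. Below, fields depending only on $x'$ are understood to be cut off for large $|x_n|$.

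Call $(\varphi,\zeta)$ a \emph{marked graph} if $\varphi$ is Lipschitz, $\zeta\in C^\infty(\TT^d,[0,1])$, and $\varphi$ is locally affine near $\supp\zeta$. Then $\nabla\varphi$ takes finitely many values on $\supp\zeta$. Let $\cF$ be the closure, in the weak norm, of the set of all $\zeta f_\varphi$ for marked graphs with $\nabla\varphi=0$ on $\supp\zeta$. We will show that $f_\varphi\in\cF$ for every smooth $\varphi$.

\emph{Step 1: folding.} For $p\ne0$ put $t(p):=\min\{1,\eta(p)/|p|\}$ and $p_\pm:=(1\pm t(p))p$, and let $0_\pm:=0$. For $\omega:\RR^d\to[0,1]$ put $\Pi\omega(p):=\frac12(\omega(p_+)+\omega(p_-))$. We claim that for every marked graph $(\varphi,\zeta)$ there are marked graphs $(\varphi_k,\zeta_k)$ with
\begin{equation}\label{fold}
\zeta_k\,\omega(\nabla\varphi_k)f_{\varphi_k}\to\zeta\,(\Pi\omega)(\nabla\varphi)f_\varphi .
\end{equation}
Write $\zeta=\sum_p\zeta^p$, where $\zeta^p$ is supported in the open set $U_p$ of points near which $\nabla\varphi=p$. For each of these finitely many $p$ take $\chi^p\in C_c^\infty(U_p)$ equal to one near $\supp\zeta^p$, and put
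\[
\varphi_k:=\varphi+\sum_{p\ne0}t(p)\chi^p\,k^{-1}\dist(k\varphi,\ZZ).
\]
For $p\neq0$, the gradient of $\varphi_k$ takes only the values $p_\pm$ near $\supp\zeta^p$, and Lemma \ref{lemrel} applies there. Choose $b_\pm\in\RR^n$ with $b_\pm\cdot(-p_\pm,1)=1$ and $b_\pm\cdot(-p_\mp,1)=0$. Then $b_\pm\cdot(-p,1)=\frac12$. Formulas \eqref{rel} and \eqref{Tconv} with $X=\psi\zeta^pb_\pm$ give
\[
\zeta^p1_{\{\nabla\varphi_k=p_\pm\}}f_{\varphi_k}\to\tfrac12\zeta^pf_\varphi .
\]
Similarly, $X=\psi\zeta^0e_n$ gives $\zeta^0f_{\varphi_k}\to\zeta^0f_\varphi$. This proves \eqref{fold} with $\zeta$ in place of $\zeta_k$. Since $\zeta f_{\varphi_k}$ is integrable, we obtain $\zeta_k$ by cutting $\zeta$ off in a sufficiently thin neighbourhood of the new edges.

\emph{Step 2: repeated folding.} By \eqref{fold} and induction on $m$,
\[
\zeta\,(\Pi^m1_{\{0\}})(\nabla\varphi)f_\varphi\in\cF
\]
for all $m$ and all marked graphs. Consider the Markov chain $(p_m)$ which jumps from $p$ to $p_+$ or $p_-$ with equal probabilities. Then $\Pi^m1_{\{0\}}(p_0)$ is the probability that $p_m=0$. The sequence $|p_m|$ is a non-negative martingale, so it converges almost surely. Its increments have size $\min\{|p_m|,\eta(p_m)\}$, so the limit is zero. Near zero each step either doubles $p_m$ or sends it to $0$, so almost surely $p_m=0$ for large $m$. Thus $\Pi^m1_{\{0\}}\to1$ pointwise, and $\zeta f_\varphi\in\cF$ for every marked graph.

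If $\varphi$ is smooth, let $\varphi_k$ be its piecewise affine interpolants on regular triangulations of mesh $1/k$. Lemma \ref{lemrel} applies for large $k$, and \eqref{Tconv} with $X=\psi e_n$ gives $f_{\varphi_k}\to f_\varphi$. Cutting off the edges as before, we get $f_\varphi\in\cF$.

\emph{Step 3: compactness.} By Lemma \ref{lemcons}, Proposition \ref{propsign} and the compactness of the unit sphere of $V$, there are smooth $\tilde\varphi^1,\dots,\tilde\varphi^N$ with $\frac1N\sum_i\int|f_{\tilde\varphi^i,v}|>|F(v)|$ on this sphere. For each unit $v\in V$ we can then find $\psi^i\in C^1$ with $|\psi^i|\le1$ and
\[
\frac1N\sum_i\int\psi^if_{\tilde\varphi^i,v}>|F(v)| .
\]
By compactness again, finitely many systems $(\psi^i)$ serve all unit $v$, with a uniform margin. These inequalities persist if each $f_{\tilde\varphi^i}$ is replaced by a sufficiently close $\zeta^if_{\varphi^i}$, where $(\varphi^i,\zeta^i)$ is a marked graph with $\nabla\varphi^i=0$ on $\supp\zeta^i$. Take for $M^i$ a cover of $\supp\zeta^i$ by small dyadic cubes.
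\end{proof}

We now iterate these profiles. Let $\cB':=(-\frac12,\frac12)^d$ and $\cB:=(-\frac12,\frac12)^n$.

\begin{prop}\label{propit}
There are a Lipschitz function $\Phi$ with compact support in $\cB'$ and $|\Phi|<\frac18$, a solution $u_*\in H^1(\cB)$ for $h_\Phi$, a cube $\cB_*\Subset\cB$ and $t_0\in(0,\frac12)$ with the following property. If $u\in H^1(\cB_*)$ and
\[
\|e(u-u_*)\|_{L^2(\cB_*)}+\|\dv(h_\Phi e(u))\|_{L^2(\cB_*)}
\]
is sufficiently small, then $|e(u)|^2|x_n-\Phi(x')|^{-2t_0}$ has infinite integral over each of the two parts into which the graph of $\Phi$ divides $\cB_*$.
\end{prop}

\begin{proof}
\emph{Step 1: the graph.} Choose disjoint closed rectangular boxes $R^1,\dots,R^N\subset\cB'$ with dyadic vertices and volumes close to $1/N$. After decreasing $c$, Proposition \ref{propcell} gives
\begin{equation}\label{gain}
\sum_i|R^i|\int_{M^i}|f_{\varphi^i,v}|\ge|F(v)|+c|v|^2,\qquad v\in V .
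\end{equation}
Let $\eps$ be a small negative power of $2$, and let $\rho:=\eps^2$. The constants $C,C_1,C_2,c_0$ below do not depend on $\eps$. Take smooth cutoffs $\chi^i$ on $\RR^n$ which equal one within distance $\sqrt\eps$ of $R^i\times\{0\}$, vanish beyond distance $2\sqrt\eps$, and satisfy $|\nabla\chi^i|\le C\eps^{-1/2}$. Put
\[
\phi(x'):=\eps\sum_i\chi^i(x',0)\,\varphi^i(x'/\eps),\qquad M:=\bigcup_i\{x'\in R^i:\ x'/\eps\in M^i\}.
\]
Up to a null set, $M$ is a union of non-overlapping cubes $y_j+\rho\cB'$, and $\phi$ is constant on each of them. Define $\Phi$, vanishing outside $\cB'$, by
\[
\Phi=\phi+\sum_j\rho\,\Phi\big((\cdot-y_j)/\rho\big).
\]
The iterates of this equation starting from $0$ converge uniformly. They have the same Lipschitz constant as $\phi$, since $\nabla\phi=0$ on $M$. So $\Phi$ is Lipschitz and $|\Phi|\le C\eps$. Put $x_j:=(y_j,\phi(y_j))$. In the cube $\cB_j:=x_j+\rho\cB$ the graph of $\Phi$ is a scaled copy of the whole graph.

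For $u\in H^1(\cB)$ with $g:=\dv(h_\Phi e(u))\in L^2(\cB)$ and for $v\in\cE$ put
\[
\delta(u,v)^2:=\|e(u-\ell_v)\|^2_{L^2(\cB)}+\eps^{-3}\|g\|^2_{L^2(\cB)},\qquad u_j(x):=\rho^{-1}u(x_j+\rho x).
\]
We will show that for $v\in V$ and $\delta:=\delta(u,v)$ there are $v_j\in\cE$ with
\begin{align}
\rho^d\sum_j|F(v_j)|&\ge|F(v)|+\tfrac c2|v|^2-C_1\delta^2,\label{rec1}\\
\rho^d\sum_j\delta(u_j,v_j)^2&\le C_1\eps\,(\delta^2+|v|^2).\label{rec2}
\end{align}

\emph{Step 2: an approximate solution for $h_\phi$.} Write $u_{\varphi^i,v}=\ell_v+w^i$, where $w^i$ has mean zero on $\TT^d\times(0,1)$, and put
\[
W(x):=\eps\sum_i\chi^i(x)w^i(x/\eps),\qquad J^i:=h_{\varphi^i}e(u_{\varphi^i,v})-h_0e(\ell_v).
\]
The fields $J^i$ are divergence free and decay exponentially in $x_n$. The set $\cN:=\{x':0<\dist(x',\bigcup_iR^i)\le2\sqrt\eps\}$ is covered by period cells of side $\eps$ with total measure $O(\sqrt\eps)$. We have
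\[
h_\phi e(\ell_v+W)-h_0e(\ell_v)=\sum_i\chi^iJ^i(\cdot/\eps)+\eps\sum_ih_\phi\big(w^i(\cdot/\eps)\odot\nabla\chi^i\big)+r .
\]
Here $r$ is supported in $\cN\times\{|x_n|\le C\eps\}$ and $|r|\le C|v|+C\sum_i|\nabla w^i|(\cdot/\eps)$. The second sum is supported in $\{|x_n|\le2\sqrt\eps\}$, and $w^i$ is bounded at infinity. So the last two terms have $L^2$ norm at most $C\eps^{3/4}|v|$.

For $\psi\in H^1_0(\cB)$ and a small fixed $a>0$,
\begin{multline*}
\Big|\int\chi^iJ^i(\cdot/\eps)\cdot e(\psi)\Big|^2=\Big|\int J^i(\cdot/\eps)\cdot(\psi\odot\nabla\chi^i)\Big|^2\\
\le\frac C\eps\int_{\supp\nabla\chi^i}|J^i(x/\eps)|^2e^{a|x_n|/\eps}\dd x\int_\cB|\psi|^2e^{-a|x_n|/\eps}\dd x .
\end{multline*}
On $\supp\nabla\chi^i$ either $x'\in\cN$ or $|x_n|\ge\sqrt\eps$, so the first integral on the right is at most $C\eps^{3/2}|v|^2$. By the trace inequality the second is at most $C\eps\|\nabla\psi\|^2_{L^2}$. Altogether,
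\begin{equation}\label{res}
\Big|\int\big(h_\phi e(\ell_v+W)-h_0e(\ell_v)\big)\cdot e(\psi)\Big|\le C\eps^{3/4}|v|\,\|\nabla\psi\|_{L^2}.
\end{equation}

Let $u^0$ and $\tilde u$ be the solutions in $\cB$ for $h_0$ and $h_\phi$ with the same boundary values as $u$. By energy minimality $\|e(u^0-\ell_v)\|_{L^2}\le C\delta$. By \eqref{flat}, $|e(u^0-\ell_v)|\le C\delta$ on a fixed neighbourhood of $\bigcup_iR^i\times\{0\}$. The function $z:=\tilde u-u^0-W\in H^1_0(\cB)$ satisfies
\[
-\dv(h_\phi e(z))=\dv\big[(h_\phi-h_0)e(u^0-\ell_v)+h_\phi e(\ell_v+W)-h_0e(\ell_v)\big].
\]
Hence \eqref{res} gives $\|e(z)\|_{L^2}\le C\eps^{1/2}(\delta+\eps^{1/4}|v|)$. Since $\tilde u-\ell_v-W=z+(u^0-\ell_v)$, it follows that
\begin{equation}\label{slab}
\|e(\tilde u-\ell_v-W)\|_{L^2(\mathcal S)}\le C\eps^{1/2}(\delta+\eps^{1/4}|v|),
\end{equation}
where $\mathcal S$ is the neighbourhood of $\bigcup_iR^i\times\{0\}$ whose radius is a large fixed multiple of $\eps$.

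\emph{Step 3: proof of \eqref{rec1} and \eqref{rec2}.} There is $c_0>0$ such that for $y\in M$ the graph of $\phi$ is horizontal in the ball of radius $2c_0\eps$ about $(y,\phi(y))$. In this ball $\ell_v+W=\eps u_{\varphi^i,v}(\cdot/\eps)$ is a solution for $h_\phi$. Let $E(y)$ and $E^0(y)$ be the upper values of $e(\tilde u)$ and $e(\ell_v+W)$ at its centre. Let $m(y)$ be the supremum of $|e(\tilde u)|+\eps|\nabla e(\tilde u)|$ over the concentric ball of radius $c_0\eps$. Apply \eqref{flat} to $\tilde u-\ell_v-W$ and to $\ell_v+W$, integrate over $y$, and use \eqref{slab}. This gives $|E^0|\le C|v|$ and
\begin{equation}\label{Em}
\|E-E^0\|_{L^2(M)}\le C(\delta+\eps^{1/4}|v|),\qquad\|m\|_{L^2(M)}\le C(\delta+|v|).
\end{equation}
Set $v_j:=E(y_j)$. For every $y\in y_j+\rho\cB'$ we have, throughout $\cB_j$,
\begin{equation}\label{child}
|e(\tilde u)|\le m(y),\qquad|e(\tilde u)-e(\ell_{v_j})(\cdot-x_j)|\le C\eps\,m(y).
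\end{equation}
So the first bound in \eqref{Em} also holds with $E$ replaced by the step function with values $v_j$. The integral $\int_M|F(E^0)|$ equals the left-hand side of \eqref{gain}. Therefore
\[
\rho^d\sum_j|F(v_j)|\ge|F(v)|+c|v|^2-C(\delta+\eps^{1/4}|v|)(\delta+|v|),
\]
and \eqref{rec1} follows for small $\eps$.

The coefficients $h_\Phi$ and $h_\phi$ differ only in layers of thickness $C\eps\rho$ inside the cubes $\cB_j$. The energy estimate and \eqref{child} give
\[
\|e(u-\tilde u)\|^2_{L^2(\cB)}\le C\eps\rho\|m\|_{L^2(M)}^2+C\|g\|^2_{L^2(\cB)}\le C\eps^3(\delta^2+|v|^2).
\]
After rescaling, and using \eqref{child} again,
\[
\rho^d\sum_j\delta(u_j,v_j)^2\le2\rho^{-1}\|e(u-\tilde u)\|_{L^2(\cB)}^2+C\eps^2\|m\|_{L^2(M)}^2+\rho\,\eps^{-3}\|g\|_{L^2(\cB)}^2 .
\]
This proves \eqref{rec2}.

\emph{Step 4: growth.} Let $\cB^\pm:=\cB\cap\{\pm x_n>\frac14\}$. The constant values of $e(\ell_v)$ on $\cB^\pm$ depend invertibly on $v$, so
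\[
|F(v)|\le C_2\|e(u)\|^2_{L^2(\cB^\pm)}+C_2\,\delta(u,v)^2 .
\]
Put $\Lambda:=C_1+C_2+1$ and $L(u,v):=|F(v)|-\Lambda\delta(u,v)^2$, so that
\begin{equation}\label{Lup}
L(u,v)\le C_2\|e(u)\|^2_{L^2(\cB^\pm)} .
\end{equation}
Choose $\gamma>0$ with $\gamma|F(v)|\le\frac c4|v|^2$ for all $v$. For small $\eps$, \eqref{rec1} and \eqref{rec2} give
\begin{equation}\label{grow}
\rho^d\sum_jL(u_j,v_j)\ge|F(v)|+\tfrac c4|v|^2-\Lambda\delta^2\ge(1+\gamma)L(u,v).
\end{equation}
The value of $L$ is unchanged under $(u,v)\mapsto(u+\ell_{v'},v+v')$ with $v'\in\ker D$. Hence the inequality between the outer terms of \eqref{grow} holds, with suitable $v_j$, for every $v\in\cE$, and it can be iterated.

Let $\cB^\pm_{(k)}$ be the union of the copies of $\cB^\pm$ in the cubes of the $k$-th generation. Iterating $k$ times and using \eqref{Lup}, we obtain
\begin{equation}\label{blow}
C_2\,\rho^{-k}\int_{\cB^\pm_{(k)}}|e(u)|^2\ge(1+\gamma)^kL(u,v).
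\end{equation}
On $\cB^\pm_{(k)}$ we have $0<\pm(x_n-\Phi(x'))<\rho^k$. Choose $t_0\in(0,\frac12)$ with $\rho^{1-2t_0}(1+\gamma)>1$. If $L(u,v)>0$, then \eqref{blow} shows that $|e(u)|^2|x_n-\Phi|^{-2t_0}$ is not integrable on either side of the graph.

Finally, fix $v$ with $F(v)\ne0$, and let $u_*$ be the solution for $h_\Phi$ with boundary values $\ell_v$. The energy estimate gives $\delta(u_*,v)^2\le C\eps|v|^2$, so $L(u_*,v)>0$ for small $\eps$. We fix such an $\eps$. By \eqref{grow}, $L((u_*)_j,v_j)>0$ for some $j$. This inequality persists under the perturbations in the statement, with $\cB_*:=\cB_j$.
\end{proof}

\section{Necessary and sufficient conditions for the self-adjointness}\label{sec4}

We first record how a local solution is turned into an element of the operator domain.

\begin{lemma}\label{lemcut}
Let $u$ be a solution in an open set $U\subset\Omega$ and let $\zeta\in C_c^\infty(U)$. Assume that near $\supp\nabla\zeta$ the interface is locally flat and $u$ is smooth up to it from each side. Then $\zeta u+u'\in\dom A_{(1)}$ for some $u'$ supported in an arbitrarily small neighbourhood of $\supp\nabla\zeta$.
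\end{lemma}

\begin{proof}
The distribution $\dv(h\,e(\zeta u))$ is an $L^2$ function plus a smooth density on $\Sigma$ supported in $\supp\nabla\zeta$. As $h_+$ is definite, this density is cancelled by $u'=a\,1_{\Omega_+}\dist(\cdot,\Sigma)$ with a suitable smooth $a$ supported near the flat pieces.
\end{proof}

If $h_\pm>0$, then $A_{(1)}$ is a self-adjoint extension of $A_{(s)}$. Both deficiency indices of $A_{(s)}$ then equal the codimension in $\dom A_{(1)}$ of the closure of $\dom A_{(s)}$ in the graph norm.

\begin{theorem}[{\bf Unordered materials}]\label{thmneg}
In setting \textup{(C)} or \textup{(E)}, let $h_\pm>0$ and let $h_+-h_-$ be indefinite. For any $\Omega$ there are a Lipschitz domain $\Omega_-\Subset\Omega$ with connected boundary and $s_0<\frac32$ such that $A_{(s)}$ has deficiency indices $(\infty,\infty)$ for all $s\in[s_0,\frac32]$.
\end{theorem}

\begin{proof}
Take $\Phi$, $u_*$, $\cB_*$, $t_0$ from Proposition \ref{propit} and put $s_0:=1+t_0$. Choose infinitely many disjoint cubes $z_m+r_m\cB'\subset(-1,1)^d$ with $r_m\le1$, and put
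\[
\Omega_-:=\Big\{x:\ x'\in(-2,2)^d,\ -2<x_n<\sum_mr_m\Phi\big((x'-z_m)/r_m\big)\Big\}.
\]
After a translation and dilation we may assume $[-2,2]^n\subset\Omega$. The graph of $\Phi$ is flat near $\partial\cB$. So Lemma \ref{lemcut} gives real functions $u^m\in\dom A_{(1)}$ which are supported in the disjoint cubes $(z_m,0)+r_m\cB$ and agree with the scaled copy of $u_*$ on the corresponding copy of $\cB_*$.

Suppose that a non-trivial finite combination $\sum c_mu^m$ is a graph norm limit of elements of $\dom A_{(s)}$. We may assume $c_m=1$ for some $m$, and we may take real parts. Proposition \ref{propit} then gives $u\in\dom A_{(s)}$ with
\[
\int_{\Omega_\pm}|e(u)|^2\dist(\cdot,\Sigma)^{-2t_0}=\infty .
\]
But $e(u_\pm)\in H^{t_0}(\Omega_\pm)$. This contradicts the Hardy inequality
\[
\int_U|q|^2\dist(\cdot,\partial U)^{-2t}\le C\|q\|^2_{H^t(U)},
\]
valid in bounded Lipschitz domains for $0<t<\frac12$, see \cite[Section 1.4.4]{Gr}. Thus the $u^m$ are linearly independent modulo the closure of $\dom A_{(s)}$.
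\end{proof}

\begin{remark}
Each piece of $\cB^\pm_{(k)}$ has size $\rho^k$ and lies at distance comparable to $\rho^k$ from the graph. So the left-hand side of \eqref{blow} is at most a constant times the squared $L^2$ norm of the nontangential maximal function of $\nabla u$. For the solution $u_*$ of the homogeneous equation, this maximal function is therefore not locally square integrable from either side.
\end{remark}

For ordered materials we use the translation argument of Savar\'e \cite{Sav}, see also \cite{Kn}. For definite $h_+-h_-$ the endpoint $s=\frac32$ is essentially contained in \cite{ES}. We include a proof which also covers singular $h_+-h_-$.

\begin{theorem}[{\bf Ordered materials}]\label{thmpos}
Let $h_\pm>0$ and let $h_+-h_-$ be semidefinite. Then for every $\Sigma$ the operator $A_{(s)}$ is self-adjoint for all $s\in[1,\frac32)$. In setting \textup{(C)} this also holds for $s=\frac32$.
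\end{theorem}

\begin{proof}
Let $u\in\dom A_{(1)}$ be real. Extend $u$ by zero and $h$ by $h_+$ outside $\Omega$. Near any given point take a cutoff $\zeta$ with values in $[0,1]$ and small support, and put $\Psi_t(x):=x+t\zeta(x)b$ and $u_t:=u\circ\Psi_t^{-1}$. There is an open cone of directions $b$ for which $h\circ\Psi_t\le h$ and $u_t\in H^1_0(\Omega)$ for small $t>0$. On $\Sigma$ these directions point into the material with the smaller coefficient, and on $\partial\Omega$ they point into $\Omega$. A change of variables gives
\[
\int h\,e(u_t)\cdot e(u_t)=\int(h\circ\Psi_t)e(u)\cdot e(u)+O(t).
\]
Also $\int h\,e(u)\cdot e(u_t-u)=\int A_{(1)}u\cdot(u_t-u)=O(t)$. Hence
\begin{equation}\label{sav}
\int h\,e(u_t-u)\cdot e(u_t-u)+\int(h-h\circ\Psi_t)e(u)\cdot e(u)=O(t),
\end{equation}
and both terms are non-negative. The first shows that locally $e(u)(\cdot-tb)-e(u)$ is $O(t^{1/2})$ in $L^2$ for $n$ independent directions $b$. So $e(u)\in H^{s-1}(\RR^n)$, and hence $u\in H^s(\RR^n)$, for all $s<\frac32$.

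Now consider (C). After a linear change of variables $h_+=I$. Put $P:=D\nabla u$ in $\Omega_-$. The second term of \eqref{sav} controls $|D\nabla u|^2$ in a layer on one side of $\Sigma$, and the first transfers this bound to the other side. Thus
\begin{equation}\label{layer}
\int_{\Omega_-\cap\{\dist(\cdot,\Sigma)<t\}}|P|^2=O(t).
\end{equation}
Subtracting a volume potential from $u_-$, write $P=P'+P''$, where $P''\in H^1(\Omega_-)$ and the components of $P'$ solve $\dv(h_-\nabla\,\cdot)=0$. Both parts satisfy \eqref{layer}. By Fubini's theorem, $P'$ is bounded in $L^2$ on a sequence of uniformly Lipschitz surfaces approaching $\Sigma$. It is therefore the solution of a Dirichlet problem with $L^2(\Sigma)$ data, see \cite{Ke}.

Dahlberg's bilinear estimate \cite{Da}, in its form for bounded Lipschitz domains \cite{Sh}, states that for harmonic $q\in H^1(\Omega_-)$ and vector fields $Y\in H^1(\Omega_-)$
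\[
\Big|\int_{\Omega_-}Y\cdot\nabla q\Big|\le C\|q\|_{L^2(\Sigma)}\Big(\|Y^*\|_{L^2(\Sigma)}+\|\dist(\cdot,\Sigma)^{1/2}\nabla Y\|_{L^2(\Omega_-)}\Big),
\]
where $Y^*$ is the nontangential maximal function. If the components of $Y$ solve $\dv(h_-\nabla\,\cdot)=0$, the bracket is at most $C\|Y\|_{L^2(\Sigma)}$, see \cite{Ke}. Approximating the boundary values of $P'$, we get $|\int_{\Omega_-}P'\cdot\nabla q|\le C\|q\|_{L^2(\Sigma)}$.

Let $U$ be the Newtonian potential of $\dv(1_{\Omega_-}P')$, and let $Sg$ be the single layer potential of $g\in L^2(\Sigma)$. On $\Sigma$ the operator $S$ is bounded from $L^2$ to $H^1$ by \cite{Ve}, hence from $H^{-1}$ to $L^2$. Therefore
\[
\Big|\int_\Sigma Ug\Big|=\Big|\int_{\Omega_-}P'\cdot\nabla Sg\Big|\le C\|g\|_{H^{-1}(\Sigma)},
\]
so $U|_\Sigma\in H^1(\Sigma)$. Since $-\Delta u=A_{(1)}u+\dv(1_{\Omega_-}P)$ in $\Omega$, the function $u-U$ is near $\Sigma$ the sum of an $H^2$ function and a single layer potential with $L^2$ density. Hence $u|_\Sigma\in H^1(\Sigma)$. Each $u_\pm$ thus solves a constant coefficient equation with $L^2$ right-hand side and $H^1$ boundary values, which implies $u_\pm\in H^{\frac32}(\Omega_\pm)$, see \cite{JK}.
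\end{proof}

When the signs differ, a single corner suffices, as in the isotropic case \cite{BDR}.

\begin{prop}\label{propopp}
In setting \textup{(C)}, let $h_+$ and $h_-$ have opposite signs. For each $s\in(1,\frac32]$ there is $\Sigma$ such that $A_{(s)}$ is not self-adjoint.
\end{prop}

\begin{proof}
We may assume $h_+=I$ and $h_-=-\mathrm{diag}(a_1,\dots,a_n)$ with $a_i>0$. Let first $n=2$, and fix $0<\lambda<s-1$. Let $\Omega_-$ coincide near $0$ with a sector symmetric about the positive $x_1$-axis. Denote by $\beta_-$ its half-angle in the coordinates $y_i=x_i/\sqrt{a_i}$, and by $\beta_+$ the half-angle of the complementary sector in the coordinates $x$. The functions
\[
u_+=|x|^\lambda\cos\big(\lambda\arg(-x)\big),\qquad u_-=c\,|y|^\lambda\cos(\lambda\arg y)
\]
agree on both sides of the sector for a suitable $c>0$. Their fluxes match if
\[
\tan(\lambda\beta_+)=\sqrt{a_1a_2}\,\tan(\lambda\beta_-).
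\]
As $\beta_-$ runs from $0$ to $\pi$, the angle $\beta_+$ runs from $\pi$ to $0$. Since $\lambda<\frac12$, the equation holds for some sector. Lemma \ref{lemcut} gives an element of $\dom A_{(1)}$ which is not piecewise $H^s$. For $n\ge3$, multiply this function by a cutoff in $(x_3,\dots,x_n)$ and take the product of $\Omega_-$ with a cube. In all cases $A_{(1)}$ is a proper symmetric extension of $A_{(s)}$.
\end{proof}

Theorems \ref{thmneg} and \ref{thmpos} and Proposition \ref{propopp} combine to the classification announced in the introduction.

\begin{corol}\label{cor}
Fix $n\ge2$ and $\Omega$.
\begin{itemize}
\item[(a)] In setting \textup{(C)}, the operator $A_{(\frac32)}$ is self-adjoint for every Lipschitz interface if and only if $h_\pm$ have the same sign and $h_+-h_-$ is semidefinite.
\item[(b)] In setting \textup{(E)}, the operator $A_{(s)}$ is self-adjoint for every Lipschitz interface and every $s\in[1,\frac32)$ if and only if $(\kappa_+-\kappa_-)(\mu_+-\mu_-)\ge0$.
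\end{itemize}
\end{corol}

The exponent $s_0$ in Theorem \ref{thmneg} is not explicit. For strong anisotropy it can be arbitrarily close to $1$, as the next example shows. The zigzag makes the two materials imitate the radially conducting medium of Meyers \cite{Me}.

\begin{theorem}[{\bf No universal exponent}]\label{thmzig}
Let $n=2$. Let $\varphi$ vanish on $(-\infty,0]$ and interpolate linearly between the values $\varphi(2^k)=(-2)^k$, $k\in\ZZ$, so that $|\varphi'|\le3$. Assume that $\Omega_-$ coincides with $\{x_2<\varphi(x_1)\}$ near $0$, and that
\[
h_\pm\xi\cdot\xi=\tau^{-1}(\xi_1\pm\xi_2)^2+\tau\xi_2^2,\qquad0<\tau<\tfrac18 .
\]
Then some element of $\dom A_{(1)}$ is not H\"older continuous of order $4\tau$ at $0$. For $s\in(1,\frac32]$ the deficiency indices of $A_{(s)}$ are at least $2\lfloor(s-1)/(4\tau)\rfloor$.
\end{theorem}

\begin{proof}
The coefficient $h_\varphi$ has determinant one and is invariant under $x\mapsto4x$. By the measurable Riemann mapping theorem \cite{AIM}, there is a unique quasiconformal homeomorphism $w$ of $\RR^2=\CC$ which fixes $0$ and $1$ and transforms $h_\varphi\nabla u\cdot\nabla u\dd x$ into the standard Dirichlet integrand. Harmonic functions of $w$ are solutions for $h_\varphi$. By uniqueness $w(4x)=c\,w(x)$, with $|c|=4^\alpha$ for some $\alpha>0$. Hence $|w(x)|$ is comparable to $|x|^\alpha$.

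The graph divides the sector $\{|x_2|<x_1\}$ into triangles. Let $\psi$ be affine on each triangle, equal to $1$ on $\{x_2=x_1\}$ and equal to $0$ on $\{x_2=-x_1\}$. On the upper triangle with vertices $(1,1),(2,-2),(4,4)$ and area $6$ we have $\nabla\psi=\frac14(-1,1)$. On the lower triangle with vertices $(2,-2),(4,4),(8,-8)$ and area $24$ we have $\nabla\psi=\frac18(1,1)$. So the energy of $\psi$ on these two triangles together is $\frac34\tau$.

Regard $\psi$ as a function with values in $\RR/\ZZ$ and extend it by zero to $\RR^2\setminus\{0\}$. It is continuous, is invariant under $x\mapsto4x$, and winds once around the origin. The Dirichlet integral of $\psi\circ w^{-1}$ over the fundamental annulus $\{1<|w|<|c|\}$ equals $\frac34\tau$. By the Cauchy-Schwarz inequality on circles it is at least $\frac1{2\pi}\log|c|$. Thus
\[
\alpha\le\frac{3\pi\tau}{2\log4}<4\tau,
\]
and Lemma \ref{lemcut} applied to $w$ proves the first claim.

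Let $1\le m\le m_0:=\lfloor(s-1)/(4\tau)\rfloor$, so that $m\alpha<s-1$. For $q\in\{w^{-m},\bar w^{-m}\}$ and $u\in\dom A_{(1)}$ put
\[
l_q(u):=\int\chi q\,A_{(1)}u+\int h\,(u\nabla q-q\nabla u)\cdot\nabla\chi,
\]
where $\chi$ is a cutoff with small support, equal to one near $0$. Since $q\in L^2_{\mathrm{loc}}$, this functional is continuous in the graph norm. Since $q$ is a solution away from $0$, it does not depend on $\chi$. If $u$ equals $w^j$ or $\bar w^j$ near $0$, with $j\ge0$, a computation in the $w$-plane gives
\[
l_q(u)=(m+j)\int_0^{2\pi}uq\dd(\arg w)
\]
on small circles $|w|=\mathrm{const}$. So the $2m_0$ functionals $l_q$ are linearly independent, and they vanish on functions which are constant near $0$.

If $u\in\dom A_{(s)}$, then $u-u(0)=O(|x|^{s-1})$ by the Sobolev embedding, and $\|\nabla u\|_{L^2(B_r(0))}=O(r^{s-1})$ by the Caccioppoli inequality. Replacing $\chi$ by $\chi(\cdot/r)$ with $r=4^{-k}$, we get $l_q(u)=O(r^{s-1-m\alpha})$. Hence all $l_q$ vanish on $\dom A_{(s)}$.
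\end{proof}

\begin{remark}
The order of the exponent in Theorem \ref{thmzig} is optimal. The matrices $h_\pm$ have eigenvalues $k^{\pm1}$ with $k\sim2/\tau$ as $\tau\to0$. For any measurable coefficient with these eigenvalues, solutions are H\"older continuous of order $1/k$, see \cite{AIM}. So, up to a constant factor in the exponent, two materials separated by a Lipschitz curve are as irregular as an arbitrary measurable medium.
\end{remark}

\begin{remark}
In setting (E), Theorem \ref{thmpos} does not cover the endpoint $s=\frac32$, and we do not know whether it holds in the borderline case $\kappa_+=\kappa_-$, $\mu_+\ne\mu_-$. It would also be interesting to determine, for a given unordered pair, the largest $s$ that works for all Lipschitz interfaces.
\end{remark}

\end{document}
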